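# A short proof of the matrix weighted T1 theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Isralowitz's T1 theorem for singular integrals with matrix kernels on $L^p(W)$, where $1<p<\infty$ and $W$ is a matrix $A_p$ weight. The proof uses one dyadic grid and classical scalar inequalities. It assumes no matrix weighted norm inequality and no earlier T1 theorem. It also works under weaker, local hypotheses, with a weak boundedness property that is necessary as well.

## 1. The theorem

Cubes are half-open, with sides parallel to the axes. A cube $Q$ has side length $\ell(Q)$, centre $c_Q$ and concentric dilates $cQ$. We write $(\cdot,\cdot)$ for the inner product of $\mathbb C^n$ and $|\cdot|$ for the Euclidean or operator norm. Put
$$m_Qh=\frac1{|Q|}\int_Qh,\qquad \|h\|_{s,Q}=(m_Q|h|^s)^{1/s}.$$
Implicit constants depend only on $d,n,p$ and the constants in the hypotheses.

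**Weights.** Let $1<p<\infty$. Let $W$ be an a.e. positive definite $n\times n$ matrix function on $\mathbb R^d$, with $W$ and $W'=W^{1-p'}$ locally integrable. Put $\|f\|_{L^p(W)}=\|W^{1/p}f\|_p$. The reducing matrices are positive definite matrices $V_Q,V_Q'$ such that
$$|V_Qe|\approx\|W^{1/p}e\|_{p,Q},\qquad |V'_Qe|\approx\|W^{-1/p}e\|_{p',Q}\qquad(e\in\mathbb C^n).$$
We assume throughout that $W\in A_p$, that is, $\sup_Q|V_QV'_Q|<\infty$. Hölder's inequality gives $|(e,e')|\lesssim|V_Qe||V'_Qe'|$. Together these facts give $|V_Q'e|\approx|V_Q^{-1}e|$. No condition below depends on the choice of reducing matrices, so we take $V'_Q=V_Q^{-1}$.

A locally integrable matrix function $B$ belongs to $\mathrm{BMO}^p_W$ if it satisfies (a) when $p\ge2$, and (b) when $p\le2$:
$$\sup_Q\|W^{1/p}(B-m_QB)V_Q^{-1}\|_{p,Q}<\infty,\tag{a}$$
$$\sup_Q\|W^{-1/p}(B-m_QB)^*V_Q\|_{p',Q}<\infty.\tag{b}$$

**Operators.** A step function is a finite sum of functions $1_Je$, where $J$ is a box and $e\in\mathbb C^n$ (see Remark 2). Step functions are dense in $L^p(W)$ and in its dual $L^{p'}(W')$. Let $\langle Tf,g\rangle$ be a sesquilinear form on step functions such that
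$$\langle Tf,g\rangle=\iint(K(x,y)f(y),g(x))\,dy\,dx\qquad\text{whenever }|f||g|=0.$$
We assume that, for some $\alpha>0$ and every cube $Q$,
$$|V_QK(x,y)V_Q^{-1}|\lesssim|x-y|^{-d}\qquad(x,y\in Q),\tag{K1}$$
$$|V_Q(K(x,y)-K(x',y))V_Q^{-1}|+|V_Q(K(y,x)-K(y,x'))V_Q^{-1}|\lesssim\frac{|x-x'|^\alpha}{|x-y|^{d+\alpha}},\tag{K2}$$
where (K2) is required for $x,x'\in Q$ and $|x-y|>2|x-x'|$. We may assume $\alpha\le1$. Define the matrix $T_Q$ by $(T_Qe,e')=\langle T(1_Qe),1_Qe'\rangle$.

Let $h$ be a constant vector plus a step function. Let $a$ be a step function of mean zero supported in a cube $I$. As usual, set
$$\begin{aligned}\langle Th,a\rangle&:=\lim_{N\to\infty}\langle T(1_{[-N,N)^d}h),a\rangle\\&=\langle T(1_{3I}h),a\rangle+\int_I\int_{(3I)^c}\big((K(x,y)-K(c_I,y))h(y),a(x)\big)\,dy\,dx.\end{aligned}\tag{1}$$
Then $T1\in\mathrm{BMO}^p_W$ means that some $B\in\mathrm{BMO}^p_W$ satisfies $\langle Te,a\rangle=\int(Be,a)$ for all constant vectors $e$ and all such $a$.

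**Theorem.** *Let $W\in A_p$, and let the kernel of $T$ satisfy* (K1) *and* (K2). *Then $T$ extends to a bounded operator on $L^p(W)$ if and only if $T1\in\mathrm{BMO}^p_W$, $T^*1\in\mathrm{BMO}^{p'}_{W'}$, and*
$$|V_QT_QV_Q^{-1}|\lesssim|Q|\quad\text{for all cubes }Q.\tag{WB}$$

A $(W,p)$-CZO in the sense of Isralowitz satisfies (K1) and (K2) without the restriction that the points lie in $Q$. It also satisfies $|V_QT_JV_Q^{-1}|\lesssim|J|$ for all cubes $J\subseteq Q$, which includes (WB). So the Theorem contains his result.

**Corollary** ([I, Theorem 1.1]). *If $W\in A_p$, a $(W,p)$-CZO $T$ extends to a bounded operator on $L^p(W)$ if and only if $T1\in\mathrm{BMO}^p_W$ and $T^*1\in\mathrm{BMO}^{p'}_{W^{1-p'}}$.*

### Previous work

The case $n=1$, $W=1$ is the theorem of David and Journé [DJ]. Isralowitz proves sufficiency with random dyadic grids, good and bad cubes, a case analysis of the Haar matrix of $T$, and a separate unweighted $L^2$ theorem. He also uses three matrix weighted results:

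- the paraproduct theorem of [IKP];
- the Haar characterization of $L^p(W)$, which goes back to [NT, V];
- a vector-valued averaging estimate from [NT].

His proof of necessity uses a further stopping time and the Carleson characterization of $\mathrm{BMO}^p_W$ from [IKP].

For $p=2$, Pott and Stoica [PS] proved the theorem with local kernel and weak boundedness conditions, and with quantitative bounds. They use random grids, Haar shifts, a Bellman function and [IKP]. Convex body domination [NPTV, LL] gives simple proofs of matrix weighted bounds for scalar operators acting coordinatewise. It starts from unweighted bounds for the operator, which are not assumed here.

### What is new

The proof below uses none of that machinery. It rests on the following observation. Near $Q$, the form $S=V_QTV_Q^{-1}$ is an unweighted singular integral, with $S1$ and $S^*1$ controlled in $L^q(3Q)$ for some $q>1$. This falls short of the BMO control needed for an $L^2$ bound, but it gives an $L^\infty\to L^1$ bound on that one cube (Lemma 3). That bound is enough for a sparse stopping argument, provided we also stop when the reducing matrices cease to be comparable to $V_Q$. One summation lemma then gives both sufficiency and the John–Nirenberg inequality needed for necessity.

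For $p\ne2$, the local hypotheses appear to be new. They answer, for all $p$, the question in [I] of finding a weak boundedness property that is also necessary. We do not track the dependence on the $A_p$ constant.

Several ideas are borrowed, and we prove everything we need from them. The telescoping in Lemma 3 goes back to Figiel [F] and Beylkin, Coifman and Rokhlin [BCR]. Section 5 adapts the argument of Lerner and Ombrosi [LO]; a scalar sparse T1 theorem is due to Lacey and Mena [LM]. Lemma 1 is the reverse Hölder argument of [G, CIM], in an operator-free form as in [LLO]. The statement of Lemma 2 is known; see [IPT].

### Tools

Besides the Calderón–Zygmund decomposition, we use three textbook facts.

1. The uncentred maximal operator $M$ over cubes is of weak type $(1,1)$ and is bounded on $L^s$ for $s>1$.
2. A scalar $A_p$ weight $w$ is doubling and satisfies $\|w\|_{r,Q}\le C\,m_Qw$ for some $r>1$. The exponent and the constants depend only on $d$, $p$ and the $A_p$ constant.
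3. The dyadic square function is bounded on unweighted $L^s$ for $1<s<\infty$.

"By duality" refers to the substitution $(W,p,V_Q,T,B)\mapsto(W',p',V_Q^{-1},T^*,B^*)$. It preserves (K1), (K2) and (WB), and it exchanges (a) and (b).

## 2. The weight

For $e\ne0$ put $w=|W^{1/p}e|^p$. Since $|V_Qe|\le|V_QW^{-1/p}|\,w^{1/p}$ pointwise,
$$\|w^{1/p}\|_{p,Q}\|w^{-1/p}\|_{p',Q}\approx|V_Qe|\,\|w^{-1/p}\|_{p',Q}\le\|W^{-1/p}V_Q\|_{p',Q}\lesssim1.$$
So $w$ is a scalar $A_p$ weight, uniformly in $e$. By duality, $|W^{-1/p}e|^{p'}$ is uniformly in $A_{p'}$. Define
$$\omega_Q=1_{3Q}\big(|W^{1/p}V_Q^{-1}|^p+|W^{-1/p}V_Q|^{p'}\big).$$
Fact 2, applied column by column, gives an $r>1$ such that
$$\|\omega_Q\|_{r,3Q}\lesssim1,\qquad\text{and}\qquad|V_{cQ}e|\approx|V_Qe|\ \text{ for each fixed }c\ge1.\tag{2}$$
Also, for every cube $P\subseteq3Q$,
$$|V_PV_Q^{-1}|\,|V_QV_P^{-1}|\approx\|W^{1/p}V_Q^{-1}\|_{p,P}\|W^{-1/p}V_Q\|_{p',P}\le m_P\omega_Q.\tag{3}$$

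**Lemma 1 (summation).** *Let $Q_0$ be a cube and $f\in L^p(W)$. For each dyadic subcube $Q$ of $Q_0$, let $u_Q$ be a measurable vector function vanishing off $Q$. Suppose that each $Q$ has a family $\mathcal P(Q)$ of disjoint dyadic subcubes, of total measure at most $|Q|/2$, such that*
$$\Big|V_Q\Big(u_Q-\sum_{P\in\mathcal P(Q)}u_P\Big)\Big|\lesssim m_{3Q}|V_Qf|\quad\text{a.e.}\tag{4}$$
*Then $\|u_{Q_0}\|_{L^p(W)}\lesssim\|f\|_{L^p(W)}$.*

*Proof.* Let $\mathcal F$ consist of $Q_0$ and all cubes obtained from it by iterating $\mathcal P$. The sets $G_Q=Q\setminus\bigcup\mathcal P(Q)$, $Q\in\mathcal F$, are disjoint and satisfy $|G_Q|\ge|Q|/2$. Almost every point lies in only finitely many cubes of $\mathcal F$, so
$$u_{Q_0}=\sum_{Q\in\mathcal F}\Big(u_Q-\sum_{P\in\mathcal P(Q)}u_P\Big)\quad\text{a.e.}$$
With $F=|W^{1/p}f|$, (4) gives
$$|W^{1/p}u_{Q_0}|\lesssim\sum_{Q\in\mathcal F}1_Q\,\omega_Q^{1/p}\;m_{3Q}(\omega_Q^{1/p'}F).$$
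Put $s=(rp')'<p$ and $t=(rp)'<p'$. For $0\le H\in L^{p'}$, Hölder's inequality and (2) give
$$\begin{aligned}\int|W^{1/p}u_{Q_0}|H&\lesssim\sum_{Q\in\mathcal F}|G_Q|\,\|F\|_{s,3Q}\|H\|_{t,3Q}\\&\le\int M(F^s)^{1/s}M(H^t)^{1/t}\lesssim\|F\|_p\|H\|_{p'}.\qquad\square\end{aligned}$$

Define $q>1$ by $\frac1q=\max\big\{\frac1p+\frac1{rp'},\ \frac1{p'}+\frac1{rp}\big\}$.

**Lemma 2 (John–Nirenberg).** *For locally integrable $B$, conditions* (a) *and* (b) *are equivalent to each other and to each of*
$$\sup_Q\|V_Q(B-m_QB)V_Q^{-1}\|_{q,Q}<\infty,\tag{c}$$
$$\sup_Q\|V_Q(B-m_QB)V_Q^{-1}\|_{1,Q}<\infty.\tag{d}$$

*Proof.* Conditions (c) and (d) are self-dual, so it suffices to prove (a)⇒(c)⇒(d)⇒(a). The first two implications follow from Hölder's inequality, since $\|V_QW^{-1/p}\|_{rp',Q}\lesssim1$ by (2).

Assume (d), and fix a cube $Q_0$ and a vector $e$. Put $f=1_{3Q_0}e$ and $u_Q=1_Q(B-m_QB)e$. For $Q\subseteq Q_0$,
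$$\beta_Q:=m_Q|V_Qu_Q|\lesssim|V_Qe|=m_{3Q}|V_Qf|.$$
Let $\mathcal P(Q)$ consist of the maximal dyadic subcubes $P$ of $Q$ with $m_P|V_Qu_Q|>2\beta_Q$. Their total measure is at most $|Q|/2$. The function $u_Q-\sum_Pu_P$ equals $m_Pu_Q$ on each $P$ and equals $u_Q$ elsewhere. So the left side of (4) is at most $2^{d+1}\beta_Q$. Lemma 1 and (2) give
$$\|W^{1/p}(B-m_{Q_0}B)e\|_{p,Q_0}\lesssim|V_{Q_0}e|.$$
Taking for $e$ the columns of $V_{Q_0}^{-1}$ proves (a). $\square$

## 3. The kernel, and necessity

Given a cube $Q$, let $S=V_QTV_Q^{-1}$ be the form $\langle Sf,g\rangle=\langle TV_Q^{-1}f,V_Qg\rangle$. Its kernel is $k=V_QKV_Q^{-1}$. By (2), conditions (K1) and (K2) remain true for points in any fixed dilate of $Q$. Put
$$\phi_\ell(z)=\frac{\ell^\alpha}{(\ell+|z|)^{d+\alpha}}.$$
For a cube $I\subseteq3Q$, points $x,x'\in I$ and $y\notin3I$, we have
$$|k(x,y)-k(x',y)|+|k(y,x)-k(y,x')|\lesssim\phi_{\ell(I)}(x-y).\tag{5}$$
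This follows from (K2) if $|x-y|>2\sqrt d\,\ell(I)$, and from (K1) otherwise. In particular, the integral in (1) converges absolutely.

**Proof of necessity.** Suppose $T$ is bounded on $L^p(W)$. For $J=Q$ or $J=3Q$, let $T1_J$ be the matrix function with $(T1_J)e=T(1_Je)$. Then
$$\begin{aligned}m_Q|V_Q(T1_J)V_Q^{-1}|&\le\|V_QW^{-1/p}\|_{p',Q}\,\|W^{1/p}(T1_J)V_Q^{-1}\|_{p,Q}\\&\lesssim\|W^{1/p}V_Q^{-1}\|_{p,3Q}\lesssim1.\end{aligned}\tag{6}$$
The case $J=Q$ gives (WB).

By (1), the function
$$B_Q(x)=T1_{3Q}(x)+\int_{(3Q)^c}(K(x,y)-K(c_Q,y))\,dy,\qquad x\in Q,$$
represents $T1$ on the mean zero step functions supported in $Q$. Hence $B_Q-B_{Q'}$ is constant on $Q$ whenever $Q\subseteq Q'$. So there is one locally integrable $B$ that differs from each $B_Q$ by a constant on $Q$, and this $B$ represents $T1$.

By (5) and (6), $m_Q|V_QB_QV_Q^{-1}|\lesssim1$. Thus $B$ satisfies (d), and $T1\in\mathrm{BMO}^p_W$ by Lemma 2. By duality, $T^*1\in\mathrm{BMO}^{p'}_{W'}$. $\square$

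## 4. A T1 estimate on one cube

From now on, assume (WB), $T1=B\in\mathrm{BMO}^p_W$ and $T^*1\in\mathrm{BMO}^{p'}_{W'}$. Fix a dyadic grid. A *dyadic step function* is a finite sum of functions $1_Je$ with $J$ in this grid.

**Lemma 3.** *Let $Q$ be dyadic and $S=V_QTV_Q^{-1}$. If $f,g$ are dyadic step functions with $|f|,|g|\le1_{3Q}$, then $|\langle Sf,g\rangle|\lesssim|Q|$.*

*Proof.* For $j\ge0$, let $E_j$ be the averaging operator over the dyadic cubes of side $\ell_j=2^{-j}\ell(Q)$. Write $f_j=E_jf$ and $g_j=E_jg$. Put $D_0=E_0$, $D_j=E_j-E_{j-1}$ for $j\ge1$, and $\operatorname{Sq}h=(\sum_{j\ge1}|D_jh|^2)^{1/2}$. Telescoping gives the finite expansion
$$\langle Sf,g\rangle=\langle Sf_0,g_0\rangle+\sum_{j\ge1}\langle Sf_j,D_jg\rangle+\sum_{j\ge1}\overline{\langle S^*g_{j-1},D_jf\rangle}.\tag{7}$$

Let $J\subseteq3Q$ and $J'\subseteq7J$ be dyadic cubes of the same side $\ell_j$. For unit vectors $e,e'$,
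$$|\langle S(1_{J'}e),1_Je'\rangle|\lesssim\begin{cases}\int_J\omega_Q,&J'=J,\\[2pt] |J|\approx\int_J\int_{J'}\phi_{\ell_j}(x-y)\,dy\,dx,&J'\ne J.\end{cases}\tag{8}$$
The first case follows from (WB) for $J$ and (3). The second follows from (K1) and $\int_J\int_{7J\setminus J}|x-y|^{-d}\,dy\,dx\lesssim|J|$. In particular, $|\langle Sf_0,g_0\rangle|\lesssim|Q|$.

*One scale.* Put $b=1_{3Q}V_Q(B-m_{3Q}B)V_Q^{-1}$. By Lemma 2 and (2), $\|b\|_q\lesssim|Q|^{1/q}$.

Let $j\ge1$, and let $I\subseteq3Q$ be dyadic of side $\ell_{j-1}$. The function $a=1_ID_jg$ has mean zero and is constant on the children of $I$. Split $f_j=m_If+h$ on all of $\mathbb R^d$. The constant $m_If$ contributes
$$|\langle S(m_If),a\rangle|=\Big|\int(b\,m_If,a)\Big|=\Big|\int((D_jb)\,m_If,a)\Big|\le\int_I|D_jb||a|.$$
For $h$, use (1). Estimate the tail by (5). In the local term, split $1_{3I}h$ and $a$ over the cubes of side $\ell_j$, on which they are constant, and apply (8). This gives
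$$|\langle Sh,a\rangle|\lesssim\int_I\omega_Q|h||a|+\int_I\int_{\mathbb R^d}\phi_{\ell_j}(x-y)|h(y)||a(x)|\,dy\,dx.$$
On $I$ we have $h=D_jf$ and $m_If=f_{j-1}$. Summing over $I$, we get
$$|\langle Sf_j,D_jg\rangle|\lesssim\int\big(|D_jb|+\omega_Q|D_jf|+R_j\big)|D_jg|,\tag{9}$$
where
$$R_j(x)=\int\phi_{\ell_j}(z)\,|f_j(x+z)-f_{j-1}(x)|\,dz.$$

*Summing the scales.* By Fact 3 and (2), the first two terms of (9), summed over $j$, are at most
$$\|\operatorname{Sq}b\|_q\|\operatorname{Sq}g\|_{q'}+\|\omega_Q\|_r\|\operatorname{Sq}f\|_{2r'}\|\operatorname{Sq}g\|_{2r'}\lesssim|Q|.$$

For the third term, write
$$f_j(x+z)-f_{j-1}(x)=D_jf(x)+\sum_{i=0}^j\big(D_if(x+z)-D_if(x)\big).\tag{10}$$
The function $D_if$ is constant on the dyadic cubes of side $\ell_i$. So the $i$th difference vanishes unless both $x$ and $x+z$ lie within distance $|z|$ of the boundaries of their cubes. Such points fill a fraction at most $\min(1,2d|z|/\ell_i)\lesssim(|z|/\ell_i)^\alpha$ of each cube. Hence
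$$\|D_if(\cdot+z)-D_if\|_2\lesssim(|z|/\ell_i)^{\alpha/2}\|D_if\|_2.$$
Since $\int\phi_\ell\approx1$ and $\int\phi_\ell(z)|z|^{\alpha/2}dz\approx\ell^{\alpha/2}$, Minkowski's inequality gives
$$\|R_j\|_2\lesssim\sum_{i=0}^j2^{-(j-i)\alpha/2}\|D_if\|_2.$$
Young's inequality for sequences now gives $\sum_j\|R_j\|_2^2\lesssim\|f\|_2^2$. Therefore
$$\sum_j\int R_j|D_jg|\lesssim\|f\|_2\|g\|_2\lesssim|Q|.$$

This bounds the first sum in (7). The same argument bounds $\sum_j|\langle Sf_{j-1},D_jg\rangle|$: now $h=f_{j-1}-m_If$ vanishes on $I$, and only the differences with $i<j$ appear in (10). By duality, this bounds the second sum in (7). $\square$

## 5. Sufficiency

**Step 1: $T$ maps step functions to locally integrable functions.** Let $f=1_Je$, and let $I$ be a cube containing the box $J$. For a mean zero step function $a$ supported in $J$, (1) gives $\langle Tf,a\rangle=\int_J(u,a)$, where
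$$u(x)=B(x)e-\int_{3I\setminus J}K(x,y)e\,dy-\int_{(3I)^c}(K(x,y)-K(c_I,y))e\,dy.$$
This function is integrable on $J$. After we add a suitable constant vector to $u$, the identity holds for all step functions supported in $J$. Off $J$, the kernel represents $Tf$.

By linearity, $Tf\in L^1_{\rm loc}$ for every step function $f$. Moreover $Tf(x)=\int K(x,y)f(y)\,dy$ a.e. on $\{f=0\}$. The same holds for $T^*$.

Now fix a dyadic step function $f$. For dyadic $Q$ put
$$u_Q=1_Q\,T(1_{3Q}f),\qquad\mu_Q=m_{3Q}|V_Qf|.$$
We verify the hypothesis of Lemma 1.

**Step 2: a weak estimate.** We claim that for $\lambda\ge3^d$,
$$|\{x\in Q:|V_Qu_Q|>\lambda^2\mu_Q\}|\lesssim|Q|/\lambda.\tag{11}$$
Put $v=1_{3Q}V_Qf$, so that $V_Qu_Q=1_QSv$. We may assume $\mu_Q=1$. Let $v=v_0+\sum_Iv_I$ be the dyadic Calderón–Zygmund decomposition at height $\lambda$. There are finitely many cubes $I$, they lie in $3Q$, and $\sum_I|I|\lesssim|Q|/\lambda$.

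The good part $v_0$ is a dyadic step function with $|v_0|\le2^d\lambda1_{3Q}$. Taking the supremum over $g$ in Lemma 3 gives $\int_Q|Sv_0|\lesssim\lambda|Q|$. Each $v_I$ is supported in $I$ and has mean zero, so (5) gives
$$\sum_I\int_{(3I)^c}|Sv_I|\lesssim\sum_I\|v_I\|_1\lesssim|Q|.$$
Chebyshev's inequality on $Q\setminus\bigcup_I3I$ proves (11).

**Step 3: stopping.** Let $\Omega_Q$ be the set of points of $Q$ at which at least one of the following inequalities fails:
$$|V_Qu_Q|\le\lambda^2\mu_Q,\qquad M(1_{3Q}|V_Qf|)\le\lambda\mu_Q,\qquad M\omega_Q\le\lambda.$$
By (11), (2) and Fact 1, we can fix $\lambda$, independent of $Q$ and $f$, so that $|\Omega_Q|\le2^{-d-2}|Q|$ for every dyadic $Q$.

Let $\mathcal P(Q)$ consist of the maximal dyadic $P\subseteq Q$ with $|P\cap\Omega_Q|>2^{-d-1}|P|$. These cubes have total measure at most $|Q|/2$, and by maximality $|P\cap\Omega_Q|\le|P|/2$. They cover $\Omega_Q$ up to a null set, so (4) holds a.e. outside their union.

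Fix $P\in\mathcal P(Q)$. For a.e. $x\in P$,
$$V_Q(u_Q-u_P)(x)=\int_{3Q\setminus3P}k(x,y)V_Qf(y)\,dy.\tag{12}$$
The set $P\setminus(\Omega_Q\cup\Omega_P)$ has positive measure. Choose a point $x'$ in it at which (12) holds. Then $|V_Qu_Q(x')|\le\lambda^2\mu_Q$. Also, by (3),
$$\begin{aligned}|V_Qu_P(x')|&\le|V_QV_P^{-1}|\,\lambda^2\mu_P\le\lambda^2|V_QV_P^{-1}||V_PV_Q^{-1}|\;m_{3P}|V_Qf|\\&\lesssim M\omega_Q(x')\,M(1_{3Q}|V_Qf|)(x')\lesssim\mu_Q.\end{aligned}$$
So (12) is $O(\mu_Q)$ at $x'$. By (5), the values of its right side at $x\in P$ and at $x'$ differ by at most a constant times
$$\int_{3Q}\phi_{\ell(P)}(x'-y)|V_Qf(y)|\,dy\lesssim M(1_{3Q}|V_Qf|)(x')\lesssim\mu_Q.$$
Thus (4) holds on $P$ as well.

**Step 4: conclusion.** Lemma 1 gives
$$\|1_{Q_0}T(1_{3Q_0}f)\|_{L^p(W)}\lesssim\|f\|_{L^p(W)}$$
for every dyadic $Q_0$. Any cube $Q$ containing the support of $f$ is covered by at most $2^d$ dyadic cubes $Q_0$ with $Q\subseteq3Q_0$. Letting $Q$ increase to $\mathbb R^d$, we obtain
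$$\|Tf\|_{L^p(W)}\lesssim\|f\|_{L^p(W)}\quad\text{for all dyadic step functions }f.\tag{13}$$

Finally, let $f,g$ be arbitrary step functions. The dyadic averages $E_jf$ converge to $f$ boundedly and a.e., with supports in a fixed compact set. So they converge in $L^p(W)$. By Step 1,
$$\langle TE_jf,g\rangle=\int(E_jf,T^*g)\longrightarrow\langle Tf,g\rangle.$$
Hence $|\langle Tf,g\rangle|\lesssim\|f\|_{L^p(W)}\|g\|_{L^{p'}(W')}$. This proves the Theorem. $\blacksquare$

## 6. Two remarks

**Remark 1.** The weak boundedness property of [I] is not necessary for boundedness. Take $W=\operatorname{diag}(1,|x|^{-\beta})$ with $0<\beta<d$, and let $Tf=(|x|^{-\beta/p}f_2,0)$, where $f_2$ is the second component of $f$. This is a contraction on $L^p(W)$ with zero kernel. But $T_J/|J|$ is unbounded as $J$ shrinks to the origin inside a fixed cube.

**Remark 2 (conventions).** In [I], the condition $T1\in\mathrm{BMO}^p_W$ is written out in Haar coefficients and then identified with membership in the space. We have used the definition of the space directly.

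The test functions in [I] are introduced as combinations of indicators of cubes, and are then multiplied by indicators of other cubes. This is why we use boxes. If the form is given only on combinations of cubes, our proofs of necessity and of (13) are unchanged, uniformly over all dyadic grids.

Boxes are needed only for the last paragraph of Section 5, and there some such convention is unavoidable. To see this, let $d=2$, $n=1$, $W=1$, and let $\varphi:\mathbb R\to\mathbb R$ be additive but not linear. Give a box with sides $s,t$ the finitely additive mass $\nu=s\varphi(t)-t\varphi(s)$, which vanishes on squares. The form $\int f\bar g\,d\nu$ has zero kernel and $T_Q=0$, and $T1=T^*1=0$ when tested on combinations of squares. It vanishes on pairs of dyadic step functions, but not on all pairs of squares, so it has no bounded extension.
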